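\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ba}{\mathbf a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fv}{\mathfrak v}

\begin{document}

\title[Helicity and the distribution of linking numbers]{Helicity and the distribution of linking numbers of periodic orbits for Anosov flows}
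\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coles and Sharp showed that the helicity of a null-homologous volume-preserving Anosov flow on a closed $3$-manifold is a limit of weighted averages of linking numbers of periodic orbits. We find the optimal rate of convergence, which is $1/T$ for orbits of period about $T$. We also determine the distribution of the individual linking numbers. Their fluctuations are Gaussian and of order $T^{3/2}$, unless the flow is contact, when they are non-Gaussian and of order $T$. In both cases we prove a local limit theorem, which counts the pairs of orbits with a prescribed linking number.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Arnold and Vogel \cite{Ar,Vo}, the helicity of a volume-preserving flow is an average of linking numbers of long trajectories. For Anosov flows, Coles and Sharp \cite{CS} showed that the average can be taken over periodic orbits. Here we determine how fast this average converges and how the linking numbers are distributed around it.

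Throughout, $M$ is a closed connected oriented $3$-manifold and $X$ is a $C^\infty$ vector field generating an Anosov flow $X^t$. The flow preserves a volume form $\Omega$ of total mass one, with associated measure $m$. We assume that $X$ is \emph{null-homologous}, that is, $i_X\Omega=d\alpha$ for a $1$-form $\alpha$. Its \emph{helicity} is
\[
\cH=\int_M\alpha\wedge d\alpha=\int\alpha(X)\,dm .
\]
We call $X$ \emph{contact} if it is the Reeb field of a smooth contact form, and we put $b=\dim H_1(M,\R)$.

Let $\cP$ be the set of prime periodic orbits. Let $\cP(0)$ and $\cZ$ consist of those which are trivial in $H_1(M,\R)$ and in $H_1(M,\Z)$, respectively. An orbit $\gamma$ has period $\ell(\gamma)$ and weight $w(\gamma)=\exp\int_\gamma\varphi^u$, where $-\varphi^u$ is the infinitesimal rate of expansion of the unstable bundle. For $\cQ\subset\cP$ we write $\cQ_T$ for the orbits in $\cQ$ with period in $(T-1,T]$. A \emph{random} orbit in a finite set is always chosen with probability proportional to $w$. Two random orbits $\gamma,\gamma'$ are always independent, and their periods are denoted by $\ell,\ell'$.

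The main theorem of \cite{CS} says that
\[
\mathscr L(T):=\E\left[\frac{\lk(\gamma,\gamma')}{\ell\ell'}\right]\longrightarrow\cH,
\qquad \gamma\in\cP_T(0),\quad\gamma'\in\cP_{T+1}.
\]
Here $\lk$ is defined by the linking form of Kotschick and Vogel \cite{KV}; it is the usual linking number when both orbits are null-homologous. Let $\mathscr L^0(T)$ be the same average with $\gamma'\in\cP_{T+1}(0)$. We write $O(T^{-\infty})$ for a quantity which is $O(T^{-N})$ for every $N$.

\begin{theorem}\label{thm:mean}
There is a constant $\kappa$, given by \eqref{eq:kappa} with $\psi=\alpha(X)$, such that, for every $\epsilon>0$,
\[
\mathscr L(T)=\cH+\frac{\kappa}{T}+O(T^{-2}),\qquad
\mathscr L^0(T)=\cH+\frac{2\kappa}{T}+O(T^{-2+\epsilon}).
\]
If $b=0$ or $X$ is contact, then $\mathscr L(T)=\cH+O(T^{-\infty})$. In general the rate $1/T$ is optimal: every contact Anosov flow with $b\ge1$ has arbitrarily small smooth time changes for which $\kappa\ne0$.
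\end{theorem}

The size of the fluctuations about the mean detects whether the flow is contact.

\begin{theorem}\label{thm:law}
Let $\cQ$ be $\cP(0)$ or $\cZ$, and let $\gamma\in\cQ_T$ and $\gamma'\in\cQ_{T+1}$ be random. As $T\to\infty$, the following limits hold in distribution.
\begin{enumerate}
\item[(i)] If $X$ is not contact, there is $\fv>0$ such that
\[
T^{-3/2}\big(\lk(\gamma,\gamma')-\cH\ell\ell'\big)\longrightarrow\mathcal N(0,2\fv).
\]
\item[(ii)] If $X$ is contact, there is a square-summable sequence of infinitely many non-zero real numbers $\lambda_j$ such that
\[
T^{-1}\big(\lk(\gamma,\gamma')-\cH\ell\ell'\big)\longrightarrow W:=\sum_{j=1}^\infty\lambda_jZ_jZ_j',
\]
where the $Z_j,Z_j'$ are independent standard Gaussians.
\end{enumerate}
\end{theorem}

For orbits in $\cZ$ the linking number is an integer, and we can find the probability of each value.

\begin{theorem}\label{thm:local}
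Let $\gamma\in\cZ_T$ and $\gamma'\in\cZ_{T+1}$ be random. The following hold uniformly in $k\in\Z$ as $T\to\infty$.
\begin{enumerate}
\item[(i)] If $X$ is not contact, then
\[
T^{3/2}\,\mathbb P\big(\lk(\gamma,\gamma')=k\big)=\frac1{\sqrt{4\pi\fv}}\exp\left(-\frac{(k-\cH T^2)^2}{4\fv T^3}\right)+o(1).
\]
\item[(ii)] If $X$ is contact, then
\[
T\,\mathbb P\big(\lk(\gamma,\gamma')=k\big)=\varrho\left(\frac{k-\cH T^2}{T}\right)+o(1).
\]
Here $\varrho$ is the continuous density of $W+\cH(U+U')$, where $W,U,U'$ are independent and $U,U'$ are uniform on $[-1,0]$ and $[0,1]$.
\end{enumerate}
\end{theorem}

In particular, the linking numbers become equidistributed modulo every integer.

We now describe related work. The result of \cite{CS} was modelled on one of Contreras \cite{Co} for hyperbolic sets in $S^3$, and Ceki\'c and Paternain \cite{CP} have extended it to dissipative Anosov flows. Marty \cite{Ma} proved that the linking number extends continuously to null-homologous invariant measures. Together with the equidistribution theorem of \cite{CS}, this already gives $\mathscr L^0(T)\to\cH$, which was left open in \cite{CS}. These convergence theorems come without a rate or a limit law. Linking with a \emph{fixed} finite set of orbits is a question about the homology of a link complement, and is treated in \cite{CS2}.

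The closest analogue of Theorem \ref{thm:law} is due to Lalley \cite{La}. He showed that intersection numbers of closed geodesics on a negatively curved surface fluctuate at order $T$ in constant curvature and at order $T^{3/2}$ otherwise. We borrow from him the idea of treating the count as a $U$-statistic whose linear part may degenerate. Our orbit counting follows the Fourier method of \cite{BL,CS}; for asymptotic expansions in homology classes see \cite{An,PS}. Obtaining cancellation from temporal distance functions is Dolgopyat's idea \cite{Do}. The main new point in Theorem \ref{thm:local} is to apply this idea to the cocycle ``linking with $\gamma$''. Its temporal distance function counts the points of $\gamma$ in a rectangle, and it yields cancellation uniformly over typical long orbits $\gamma$.

We treat only the weight $\varphi^u$ of the main theorem of \cite{CS}. In view of \cite{TZ}, one may expect the term $O(T^{-\infty})$ in Theorem \ref{thm:mean} to be exponentially small, but we do not prove this.

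The paper is organised as follows. Section \ref{sec:prelim} contains background material. In Section \ref{sec:osc} we bound oscillatory sums over periodic orbits, and in Section \ref{sec:equi} we deduce equidistribution with error terms. Section \ref{sec:link} deals with the singularity of the linking form. The three theorems are proved in Sections \ref{sec:mean}, \ref{sec:law} and \ref{sec:local}.

\section{Anosov flows, homology and pressure}\label{sec:prelim}

Fix a Riemannian metric with volume form $\Omega$ and an exponent $0<\eta\le1/4$. We write $\|\cdot\|_\eta$ for the $C^\eta$ norm, $\|\cdot\|_2$ for the $L^2(m)$ norm and $m(\psi)=\int\psi\,dm$. Constants $C,c>0$ may depend on $\eta$ but never on $T$. Two H\"older functions are \emph{cohomologous} if they have the same integral over every periodic orbit. By Liv\v sic's theorem, they then differ by $L_Xh$ with $h$ H\"older.

Choose closed $1$-forms $\omega$ representing a basis of $H^1(M,\R)$, and let $V$ be the span of the functions $\omega(X)$. Since $X$ is null-homologous, $m(f)=0$ for $f\in V$. Let $\Theta$ be the $1$-form with $\Theta(X)=1$ and kernel $E^s\oplus E^u$. We use the following known facts.
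\begin{enumerate}
\item[(a)] The weak stable and unstable bundles are $C^1$ \cite{HK}, and $\Theta$ is H\"older of every exponent less than $1$ \cite{FH}.
\item[(b)] If $E^s\oplus E^u$ is integrable, then the flow has a global cross-section \cite{Pl}. This is impossible for null-homologous $X$. In particular, our flow is mixing.
\item[(c)] The periodic orbits generate $H_1(M,\Z)$ \cite{PP86}.
\item[(d)] If $\psi$ is H\"older and $\int_\gamma\psi\in2\pi\Z$ for all $\gamma$, then $\psi$ is cohomologous to an element of $V$. Indeed, the circle-valued Liv\v sic theorem gives a continuous transfer function $M\to S^1$, and this is the product of a smooth map and some $e^{ih}$.
\item[(e)] If $L_Xh=\psi$, where $h$ is H\"older and $\psi$ lies in the Sobolev space $H^a$ with $a>0$, then $h\in H^a$ \cite[Theorem 1.1]{Gu}.
\end{enumerate}

\subsection{Symbolic dynamics}
We code the flow by a Markov family of rectangles $R_j$ lying in small transverse discs \cite{Ra,Bo}. This gives a mixing subshift of finite type $\sigma:\Sigma\to\Sigma$, a coding map $\pi:\Sigma\to\bigcup R_j$ and a return time $r$. Prime periodic orbits of the flow and of the shift correspond, with finitely many exceptions. By (a), each rectangle has $C^1$ product coordinates $(s,u)\in[0,1]^2$, where $s(\pi x)$ depends only on $(x_j)_{j\le0}$ and $u(\pi x)$ only on $(x_j)_{j\ge0}$.

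Put $\hat\psi(x)=\int_0^{r(x)}\psi(X^t\pi x)\,dt$, and write $S_n$ for Birkhoff sums. There is $\vartheta=\vartheta(\eta)<1$ such that $|\hat\psi(x)-\hat\psi(y)|\le C\|\psi\|_\eta\vartheta^j$ whenever $x,y$ agree on $[-j,j]$. For each character $\chi$ of $H_1(M,\Z)$ there is a real function $q_\chi$, depending only on $x_0,x_1$, such that $\chi(\gamma)=e^{iS_nq_\chi(x)}$ when $x=\sigma^nx$ codes $\gamma$.

The function $\hat\varphi:=\widehat{\varphi^u}$ has pressure zero, and its Gibbs state $\nu$ corresponds to $m$ \cite{BR}. Thus $\pi_*\nu$ has a continuous positive density in the coordinates $(s,u)$. The Gibbs property says that $\nu[\ba]\asymp e^{S_n\hat\varphi(x)}$ for a word $\ba$ of length $n$ and $x\in[\ba]$. In particular, $\nu[\ba\ba']\asymp\nu[\ba]\nu[\ba']$ when $\ba\ba'$ is admissible.

\subsection{Pressure and zeta functions}
The facts in this subsection are standard; see \cite[Chapters 4--6]{PP} and \cite[Section 6]{CS}. The pressure $p(\psi)$ of $\varphi^u+\psi$ for the flow is determined by $P_\sigma(\hat\varphi+\hat\psi-p(\psi)r)=0$. It extends analytically to small complex $\psi\in C^\eta$, and
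\begin{equation}\label{eq:taylor}
p(\psi)=m(\psi)+\tfrac12\Var(\psi)+O(\|\psi\|_\eta^3).
\end{equation}
Here $\Var$ is a quadratic form, with associated bilinear form $\Cov$. If $m(\psi)=0$, then $\Var(\psi)=\nu(r)^{-1}\sum_{j\in\Z}\nu(\hat\psi\cdot\hat\psi\circ\sigma^j)$. For real $\psi$, it vanishes exactly when $\psi$ is cohomologous to a constant.

By (c), $|f|^2:=\Var(f)$ defines a Euclidean norm on $V$. Let $f_1,\dots,f_b$ be an orthonormal basis, and set
\[
\psi^\perp=\psi-m(\psi)-\sum_i\Cov(\psi,f_i)f_i,\qquad
\Var_0(\psi)=\Var(\psi^\perp)=\min_{f\in V}\Var(\psi+f).
\]
Exponential mixing of $\nu$ gives $\Var(\psi)\le C\sum_j\min\{\|\psi\|_2^2,\vartheta^{|j|}\|\psi\|_\eta^2\}$. Hence
\begin{equation}\label{eq:var}
\Var(\psi)\le C\|\psi\|_2\|\psi\|_\eta,\qquad \Var(\psi)\le C_a\|\psi\|_{H^a}^2\quad(a>0).
\end{equation}
For the second inequality, note that the $k$th Littlewood--Paley piece $\psi_k$ has $\|\psi_k\|_\eta\le C4^{k}\|\psi_k\|_2$. Therefore $\Var(\psi_k)\le C(k+1)\|\psi_k\|_2^2$, and we sum the square roots.

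For real $\psi$ and $\operatorname{Re}z>0$, define
\[
\mathscr Z(z,\psi,\chi)=\sum_{\gamma\in\cP}\chi(\gamma)w(\gamma)e^{-z\ell(\gamma)+i\int_\gamma\psi}.
\]
For $\tau\in\R$, call $(\tau,\psi,\chi)$ \emph{resonant} if $\chi(\gamma)e^{-i\tau\ell(\gamma)+i\int_\gamma\psi}=1$ for all $\gamma$.

\begin{lemma}[\cite{PP}]\label{lem:zeta}
If $(\tau,\psi,\chi)$ is not resonant, then $\mathscr Z$ extends analytically to a neighbourhood of $(i\tau,\psi,\chi)$. The function $-\partial_z\mathscr Z(z,\psi,1)-(z-p(i\psi))^{-1}$ extends analytically to a neighbourhood of $(z,\psi)=(0,0)$.
\end{lemma}

Some positive power of $\chi$ has the form $e^{i\int_\gamma f}$ with $f\in V$. So, by (d),
\begin{equation}\label{eq:res}
(\tau,\psi,\chi)\text{ resonant}\ \Longrightarrow\ \tau=m(\psi)\text{ and }\Var_0(\psi)=0 .
\end{equation}
In particular, by (c), the only resonant triple with $\psi=0$ is $(0,0,1)$.

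\section{Oscillatory sums over periodic orbits}\label{sec:osc}

\subsection{The four-point function}
For $x,y\in\Sigma$ with $x_0=y_0$, let $[x,y]$ have the past of $x$ and the future of $y$. For a real H\"older function $q$ on $\Sigma$, put
\begin{equation}\label{eq:D}
D_q(x,y)=\sum_{j\in\Z}\Big(q(\sigma^jx)-q(\sigma^j[x,y])+q(\sigma^jy)-q(\sigma^j[y,x])\Big).
\end{equation}
Then $D_{q_\chi}=0$ and $|D_{\hat\psi}|\le C\|\psi\|_\eta$.

The four points in \eqref{eq:D} project to the corners of a rectangle $R(x,y)$. Flow its two stable edges forwards, and its two unstable edges backwards, for $J$ returns. They sweep out four strips in weak leaves, which end in arcs of length $O(e^{-cJ})$. Give $R(x,y)$ the appropriate orientation, which reverses when the two $s$-coordinates or the two $u$-coordinates are interchanged. The boundary of the strips then consists of $\partial R(x,y)$, the four short arcs, and four orbit segments with the signs in \eqref{eq:D}. So, if a $1$-form $\beta$ is closed on the strips and $q=\widehat{\beta(X)}$, Stokes' theorem gives
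\begin{equation}\label{eq:stokes}
\text{sum of the terms $-J\le j<J$ in \eqref{eq:D}}=\int_{\partial R(x,y)}\beta+O\big(e^{-cJ}\sup|\beta|\big),
\end{equation}
where the supremum is over the short arcs.

The form $\Theta$ is closed on weak leaves, so $D_r=\int_{\partial R(x,y)}\Theta$. This is the temporal distance function. We denote it by $\Delta(s,s',u,u')$, where $(s,u)$ and $(s',u')$ are the coordinates of $\pi x$ and $\pi y$. It is additive under subdivision of rectangles and unchanged by sliding them along the flow. So, by (b), it is not identically zero on some Markov rectangle, which we label $R_1$. Define the \emph{defect}
\[
\fd(q)=\iint_{x_0=y_0=1}\big|e^{iD_q(x,y)}-1\big|^2\,d\nu(x)\,d\nu(y).
\]

\begin{lemma}\label{lem:tau}
There is $\tau_1$ with the following property. For each $\epsilon>0$ there is $c>0$ such that $\fd(\tau r+q)\ge c|\tau|^{-\epsilon}$ whenever $|\tau|\ge\tau_1$ and $\sup|D_q|\le1$.
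\end{lemma}

\begin{proof}
The edges of the rectangles are integral curves of $C^1$ vector fields. So changing $u$ by $h$ moves a stable edge by $O(|h|)$ in the $C^1$ sense, and changes the unstable edges by arcs of length $O(|h|)$. By (a), $\Delta$ is therefore H\"older in $u$ with exponent $1/(1+\epsilon)$.

Since $\Delta$ vanishes when $u=u'$, there is an open set of $(s,s',u')$ for which $u\mapsto\Delta$ has oscillation at least $c$. For large $|\tau|$, the function $u\mapsto\tau\Delta$ then takes at least $c|\tau|$ different values in $\pi+2\pi\Z$. It stays within $1/2$ of each of them on an interval of length $c|\tau|^{-1-\epsilon}$. These intervals are disjoint, and on them $\tau\Delta+D_q$ has distance at least $1$ from $2\pi\Z$.
\end{proof}

\subsection{Cancellation}

\begin{lemma}\label{lem:box}
Given $A,N$, there is $C$ with the following property. Let $n\ge2$, and let $q$ be real with $|q(x)-q(y)|\le n^A\vartheta^j$ whenever $x,y$ agree on $[-j,j]$. Then
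\[
\Big|\sum_{\sigma^nx=x}e^{S_n(\hat\varphi+iq)(x)}\Big|\le C\exp\Big(-\frac{\fd(q)\,n}{C\log n}\Big)+Cn^{-N}.
\]
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Let $L$ be a large multiple of $\log n$, and replace $\hat\varphi$ and $q$ by approximations depending only on the coordinates in $[-L,L]$. This changes both the sum and $\fd(q)$ by $O(n^{-N-1})$. Now $D_q$ depends only on the coordinates in $[-2L,2L]$.

Choose $n_0$ such that any two symbols can be joined using $n_0$ intermediate symbols. In $\Z/n\Z$ choose at least $cn/L$ blocks of length $4L+2n_0+1$, separated by more than $2L$, and fix all the symbols outside the blocks. The sum over the remaining symbols factorises over the blocks. For one block, the weight $e^{S_n\hat\varphi}$ defines a probability distribution on the admissible fillings, and $S_nq$ contributes a phase $Q$ which depends on the filling. It suffices to prove that
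\begin{equation}\label{eq:block}
|\E e^{iQ}|\le1-c\,\fd(q),
\end{equation}
since we can then multiply over the blocks and use $\sum_{\sigma^nx=x}e^{S_n\hat\varphi(x)}=O(1)$.

Given $x$, put the word $x_{-2L}\dots x_{2L}$ in the middle of the block. Join it to the fixed symbols by a left connecting word depending only on $x_{-2L}$ and a right one depending only on $x_{2L}$. By bounded distortion, this filling has probability at least $c\,\nu[x_{-2L}\dots x_{2L}]$. Let $Q(x)$ be its phase. The terms of $S_nq$ which see only one side of the centre cancel in pairs, so
\[
D_q(x,y)=Q(x)-Q([x,y])+Q(y)-Q([y,x]).
\]
Hence, for any $\zeta$ of modulus one, $|e^{iD_q}-1|$ is at most the sum of the four numbers $|e^{iQ}-\zeta|$. By the Gibbs property, each of the four points is distributed according to a measure at most $C\nu$. Therefore
\[
\fd(q)\le C\,\E|e^{iQ}-\zeta|^2=2C\big(1-\operatorname{Re}(\bar\zeta\,\E e^{iQ})\big).
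\]
The best choice of $\zeta$ gives \eqref{eq:block}.
\end{proof}

\section{Equidistribution of periodic orbits with error terms}\label{sec:equi}

Let $\cQ$ be one of $\cP,\cP(0),\cZ$. Put $V_\cQ=\{0\}$ in the first case and $V_\cQ=V$ otherwise.

\begin{proposition}\label{prop:count}
There is $c_\cQ>0$ such that, for every sufficiently small $\delta'>0$, there is $\delta>0$ for which
\begin{equation}\label{eq:count}
\sum_{\gamma\in\cQ}g(\ell)\,\ell\,w(\gamma)e^{i\int_\gamma\psi}
=c_\cQ\int_{f\in V_\cQ,\,|f|\le\delta'}\int g(t)e^{tp(i\psi+if)}\,dt\,df+O(T^{-\infty}).
\end{equation}
This holds uniformly for real $\psi$ with $\|\psi\|_\eta\le\delta$, and for functions $g$ on $\R$ which are supported in $[T/2,2T]$ and have total variation at most $1$.
\end{proposition}

\begin{proof}
The indicator function of $\cQ$ is the Haar average of a closed group of characters $\chi$. Those close to $1$ are $e^{i\int_\gamma f}$ with $f\in V_\cQ$ small, and we absorb $f$ into $\psi$. So it suffices to show that $\int g\,d\mathfrak N=O(T^{-\infty})$, where
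\[
\mathfrak N=\sum_{\gamma\in\cP}\chi(\gamma)\,\ell\,w(\gamma)e^{i\int_\gamma\psi}\delta_{\ell}-\mathbf 1_{\chi=1}\mathbf 1_{t>0}\,e^{tp(i\psi)}\,dt .
\]
Here $\psi$ is small, and $\chi$ either equals $1$ or ranges over a compact set not containing $1$. Note that $\operatorname{Re}p(i\psi)\le0$, since $\mathscr Z$ converges for $\operatorname{Re}z>0$.

Suppose first that $g$ is smooth and supported in $[T/3,3T]$, with $|g^{(j)}|\le C_jT^{Aj}$ for some fixed $A$. Let $k$ be an even Schwartz function whose Fourier transform $\mathcal Fk$ equals $1$ on $[-\tau_1,\tau_1]$ and is supported in $[-2\tau_1,2\tau_1]$. By Lemma \ref{lem:zeta} and \eqref{eq:res}, the Laplace transform of $\mathfrak N$ is analytic, with uniform bounds, near $\{i\tau:|\tau|\le2\tau_1\}$. So $\mathfrak N*k$ is a Schwartz function, with uniform bounds, and $\int(g*k)\,d\mathfrak N=O(T^{-\infty})$.

Now consider $g_1=g-g*k$. The function $(1-\mathcal Fk(\tau))/(i\tau-p(i\psi))$ is smooth, and its derivatives of positive order are integrable. Its inverse Fourier transform therefore decays rapidly, so the continuous part of $\mathfrak N$ contributes $O(T^{-\infty})$ to $\int g_1\,d\mathfrak N$.

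Outside $[T/4,4T]$ we have $g_1(t)=O((T+|t|)^{-\infty})$. Also, non-prime orbits contribute exponentially little, because $w(\gamma)\le e^{-c\ell}$. Up to $O(T^{-\infty})$, the discrete part is thus
\[
\sum_{cT\le n\le CT}\frac1n\sum_{\sigma^nx=x}S_nr(x)\,g_1(S_nr(x))\,e^{S_n(\hat\varphi+i\hat\psi+iq_\chi)(x)} .
\]
Apply Fourier inversion to $tg_1(t)$. Its transform is bounded by a power of $T$ and vanishes for $|\tau|<\tau_1$, and its part on $|\tau|>T^{A+1}$ has $L^1$ norm $O(T^{-\infty})$. For the remaining $\tau$, Lemma \ref{lem:tau} gives $\fd(\tau r+\hat\psi+q_\chi)\ge cT^{-1/2}$. So the sum is $O(T^{-\infty})$ by Lemma \ref{lem:box}.

The smooth case with $\psi=0$ and $\chi=1$ shows that $|\mathfrak N|$ gives mass $O(T^{-A})$ to each interval of length $T^{-A}$ near $[T/2,2T]$. Since $A$ is arbitrary, smoothing proves the claim for indicator functions of intervals. The general $g$ is a superposition of these.
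\end{proof}

By \eqref{eq:taylor}, for small complex $\psi$ with $m(\psi)=0$ and small $f\in V$,
\begin{equation}\label{eq:gauss}
\operatorname{Re}p(\psi+if)\le C\|\psi\|_\eta^2-c|f|^2 .
\end{equation}
Fix a bounded interval $I$ of positive length. Taking $g(t)=\mathbf 1_I(t-T)/t$ and $\psi=0$, Laplace's method gives
\begin{equation}\label{eq:mass}
\sum_{\gamma\in\cQ,\ \ell\in T+I}w(\gamma)\sim c'_\cQ\,|I|\,T^{-1-\dim V_\cQ/2}.
\end{equation}
Let $\gamma$ be random among these orbits. Put
\[
\mu_\gamma(\psi)=\frac1\ell\int_\gamma\psi,\qquad Y(\psi)=T^{-1/2}\Big(\int_\gamma\psi-\ell\,m(\psi)\Big),
\]
and define
\begin{equation}\label{eq:kappa}
\kappa(\psi)=-\frac12\sum_{i=1}^bD^3p(0)(\psi^\perp,f_i,f_i).
\end{equation}

\begin{proposition}\label{prop:mom}
For real $\psi\in C^\eta$ the following hold.
\begin{enumerate}
\item[(i)] $\E|Y(\psi)|^j\le C_j\|\psi\|_\eta^j$ for every $j\ge1$.
\item[(ii)] $\E Y(\psi)^2\le C\|\psi\|_2\|\psi\|_\eta+CT^{-1/2}\|\psi\|_\eta^2$.
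\item[(iii)] If $\cQ\ne\cP$, the finite-dimensional distributions of $Y$ converge to those of a centred Gaussian process with variance $\Var_0$.
\item[(iv)] If $\cQ\ne\cP$, then $\E\mu_\gamma(\psi)=m(\psi)+\kappa(\psi)/T+O(T^{-2})\|\psi\|_\eta$.
\item[(v)] If $V_\cQ=\{0\}$, then $\E\mu_\gamma(\psi)=m(\psi)+O(T^{-\infty})\|\psi\|_\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $m(\psi)=0$ and $\|\psi\|_\eta=1$. Apply \eqref{eq:count} to $y\psi$, with $|y|\le\delta$. Every $y$-derivative of either side is bounded by a power of $T$. By the interpolation inequality for derivatives, we may therefore differentiate \eqref{eq:count} any number of times and keep the error $O(T^{-\infty})$. Write $P=p(iy\psi+if)$. Up to this error,
\begin{equation}\label{eq:ratio}
\E\Big[\Big(i\int_\gamma\psi\Big)^j\Big]=\frac{\iint t^{-1}\,\partial_y^je^{tP}|_{y=0}\,dt\,df}{\iint t^{-1}e^{tp(if)}\,dt\,df},
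\end{equation}
where $t\in T+I$ and $|f|\le\delta'$.

By \eqref{eq:gauss} and Cauchy's estimate on the circle $|y|=T^{-1/2}$, we have $|\partial_y^je^{tP}|\le C_jT^{j/2}e^{-cT|f|^2}$ at $y=0$. This proves (i). Also at $y=0$,
\[
\partial_yP=-\Cov(\psi,f)+O(|f|^2),\qquad\partial_y^2P=-\Var(\psi)+O(|f|).
\]
Since $\Cov(\psi,f)^2\le\Var(\psi)|f|^2$, the case $j=2$ of \eqref{eq:ratio} is $O(T\Var(\psi)+T^{1/2})$. With \eqref{eq:var}, this proves (ii).

For (iii), apply \eqref{eq:count} to $T^{-1/2}y\psi$ and rescale $f$ by $T^{-1/2}$. By \eqref{eq:taylor}, \eqref{eq:gauss} and dominated convergence,
\[
\E e^{iyY(\psi)}\longrightarrow\frac{\int_Ve^{-\Var(y\psi+f)/2}\,df}{\int_Ve^{-\Var(f)/2}\,df}=e^{-y^2\Var_0(\psi)/2}.
\]
This suffices because $Y$ is linear.

For (iv) and (v) use the case $j=1$, with an additional factor $1/t$ in the numerator. If $V_\cQ=\{0\}$, the main term vanishes. If $\cQ\ne\cP$, we may replace $\psi$ by $\psi^\perp$ without changing $\int_\gamma\psi$. Then $\partial_yP=-\frac i2D^3p(0)(\psi^\perp,f,f)+O(|f|^3)$ at $y=0$. Laplace's method gives (iv), the terms of order $T^{-3/2}$ vanishing because they are odd in $f$.
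\end{proof}

\section{The linking form}\label{sec:link}

Let $G$ be the Green operator of the Hodge Laplacian on $1$-forms. For a distribution $\xi$ on $M$, put
\[
\beta_\xi=*dG(\xi X^\flat),\qquad\cA\xi=\beta_\xi(X).
\]
If $\xi$ is flow-invariant and annihilates $V$, then $\xi X^\flat$ is coclosed and has no harmonic part, so
\begin{equation}\label{eq:dbeta}
d\beta_\xi=\xi\,i_X\Omega .
\end{equation}
In particular, we may take $\alpha=\beta_1$. Put $F=\alpha(X)=\cA1$, so that $m(F)=\cH$.

Taking $\xi$ to be integration over $\gamma\in\cP(0)$ gives a form $\beta_\gamma$ which is smooth and closed off $\gamma$. It satisfies $|\beta_\gamma|\le C\ell\,d(\cdot,\gamma)^{-2}$, and $\int_{\partial S}\beta_\gamma=S\cdot\gamma$ for a $2$-chain $S$ whose boundary misses $\gamma$. The linking number of \cite{KV,CS} is
\[
\lk(\gamma,\gamma')=\int_{\gamma'}\beta_\gamma=\int_\gamma\int_{\gamma'}\Lambda,
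\]
where $\Lambda(x,y)$ is the Schwartz kernel of the symmetric operator $\cA$.

\begin{lemma}\label{lem:contact}
We have $\Var_0(F)=0$ if and only if $X$ is contact. In that case $\cH\ne0$, the form $\alpha-\cH\Theta$ is closed, and $\int_\gamma F=\cH\ell$ for $\gamma\in\cP(0)$.
\end{lemma}

\begin{proof}
Suppose that $\Var_0(F)=0$. By (e), $F=\cH+\omega(X)$ for a smooth closed form $\omega$. The form $\beta=\alpha-\omega$ has $\beta(X)=\cH$ and $i_Xd\beta=0$, so it is invariant. It therefore vanishes on $E^s\oplus E^u$, which means that $\beta=\cH\Theta$. Since $d\beta\ne0$, we get $\cH\ne0$, and $\beta\wedge d\beta=\cH\Omega$ shows that $\Theta$ is a smooth contact form.

Conversely, if $X$ is contact, its contact form is invariant and so equals $\Theta$. By ergodicity, $d\Theta$ is a non-zero constant multiple of $i_X\Omega$. Hence $\alpha$ is a constant multiple of $\Theta$ plus a closed form, and $\Var_0(F)=0$.
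\end{proof}

The operator $*dG$ is a classical pseudodifferential operator of order $-1$, with skew-symmetric principal symbol. So $\cA$ has order $-2$, and $|\nabla^j\Lambda|\le C_jd(x,y)^{-1-j}$. (The case $j=0$ is proved in \cite[Section 9]{CS}.) A dyadic partition of unity gives $\Lambda=\sum_{k\ge0}\Lambda_k$, where $\Lambda_k$ is smooth and symmetric, is supported where $d(x,y)\le C2^{-k}$, and satisfies $|\nabla^j\Lambda_k|\le C_j2^{(1+j)k}$.

Fix a constant $B\ge b+4$, and from now on take $\eta\le1/(100B)$. Put
\[
K=\lfloor B\log_2T\rfloor,\qquad\Lambda^T=\sum_{k\le K}\Lambda_k,\qquad F_\gamma(y)=\int_\gamma\Lambda^T(\cdot,y).
\]
Then $\Lambda^T=\Lambda$ where $d(x,y)\ge\varepsilon:=CT^{-B}$. The function $\int\Lambda^T(x,\cdot)\,dm(x)$ differs from $F$ by $O(T^{-B})$ in Lipschitz norm.

\begin{lemma}\label{lem:close}
Let $\gamma$ have period at most $2T$. The orbits $\gamma'$ with period in $[T/2,2T]$ and $d(\gamma,\gamma')\le\varepsilon$ have total weight $O(T^{2-2B})$. For every $\gamma'\ne\gamma$ of period at most $2T$, we have $\int_\gamma\int_{\gamma'}|\Lambda|\le CT^3$.
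\end{lemma}

\begin{proof}
If $d(\gamma,\gamma')\le\varepsilon$, then $\gamma'$ spends time at least $c$ within distance $C\varepsilon$ of $\gamma$. Let $\psi\ge0$ equal $1$ on this neighbourhood, with $m(\psi)\le CT\varepsilon^2$ and Lipschitz constant at most $1/\varepsilon$. Proposition \ref{prop:mom}(v) and \eqref{eq:mass}, summed over unit intervals of periods, give $\sum_{\gamma'}w(\gamma')\int_{\gamma'}\psi\le CT^2\varepsilon^2$. This is the first claim.

By expansivity, distinct orbits of period at most $2T$ are at distance at least $e^{-CT}$ (compare \cite[Section 9.2]{CS}). So, for $y\in\gamma'$, each unit segment of $\gamma$ contributes $O(T)$ to $\int_\gamma d(\cdot,y)^{-1}$. This gives the second claim.
\end{proof}

Let $\gamma,\gamma'$ be random orbits as in Section \ref{sec:equi}, with associated functionals $Y,Y'$. Put $G_k(y)=Y(\Lambda_k(\cdot,y))$.

\begin{lemma}\label{lem:dyadic}
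For $k\le K$ we have $\E\,Y'(G_k)^2\le C(2^{-k/3}+T^{-1/8})$. Moreover, $\|F_\gamma-\ell F\|_\eta\le T^{2/3}$ with probability $1-O(T^{-\infty})$.
\end{lemma}

\begin{proof}
Since $Y$ is flow-invariant, $G_k(y)=Y(\psi_y)$, where $\psi_y(x)=\int_0^1\Lambda_k(X^tx,y)\,dt$. A unit orbit segment spends time $O(2^{-k})$ in a ball of radius $C2^{-k}$, so $|\psi_y|\le C$. The support of $\psi_y$ has measure $O(4^{-k})$, and $\psi_y(x)$ has Lipschitz constant $O(4^k)$ in $(x,y)$. By interpolation,
\begin{equation}\label{eq:psiy}
\|\psi_y\|_2\le C2^{-k},\qquad\|\psi_y\|_\eta\le C2^{2\eta k},\qquad\|\psi_y-\psi_{y'}\|_\eta\le C2^{6\eta k}d(y,y')^{2\eta}.
\end{equation}
Proposition \ref{prop:mom}(i) and Kolmogorov's continuity criterion now give
\begin{equation}\label{eq:Gk}
\big(\E\|G_k\|_\eta^j\big)^{1/j}\le C_j2^{6\eta k}\qquad\text{for all }j.
\end{equation}
Proposition \ref{prop:mom}(ii) gives $\E\|G_k\|_2^2\le C2^{4\eta k}(2^{-k}+T^{-1/2})$. Apply it again, to $Y'$ with $\gamma$ fixed, and use the Cauchy--Schwarz inequality:
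\[
\E\,Y'(G_k)^2\le C\,\E\big(\|G_k\|_2\|G_k\|_\eta+T^{-1/2}\|G_k\|_\eta^2\big)\le C2^{12\eta k}(2^{-k/2}+T^{-1/4}).
\]
Our choice of $\eta$ gives the first claim. The second follows from \eqref{eq:Gk} and Markov's inequality, because $F_\gamma-\ell F=T^{1/2}\sum_{k\le K}G_k+O(T^{1-B})$ in $C^\eta$.
\end{proof}

\section{Proof of Theorem \ref{thm:mean}}\label{sec:mean}

\subsection{The asymptotic formulae}
Given $N$, take $B$ large, and put $\mu=\E\mu_\gamma$ and $\mu'=\E\mu_{\gamma'}$. By Lemma \ref{lem:close} and \eqref{eq:mass}, the average of $\lk(\gamma,\gamma')/\ell\ell'$ differs by $O(T^{-N})$ from $\iint\Lambda^T\,d\mu\,d\mu'$. Up to a further error $O(T^{-N})$, this integral equals
\[
\mu(F)+\mu'(F)-\cH+\iint\Lambda^T\,d(\mu-m)\,d(\mu'-m).
\]

If $\gamma'\in\cP_{T+1}$, Proposition \ref{prop:mom}(v) allows us to replace $\mu'$ by $m$. Thus $\mathscr L(T)=\mu(F)+O(T^{-\infty})$, and Proposition \ref{prop:mom}(iv) gives the first formula with $\kappa=\kappa(F)$. If $b=0$, then $\mu(F)=\cH+O(T^{-\infty})$ by Proposition \ref{prop:mom}(v). If $X$ is contact, then $\mu(F)=\cH$ by Lemma \ref{lem:contact}.

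If $\gamma'\in\cP_{T+1}(0)$, both $\mu-m$ and $\mu'-m$ have norm $O(1/T)$ as functionals on $C^\eta$. By \eqref{eq:psiy}, the last integral is $O(T^{-2}\sum_{k\le K}2^{6\eta k})$. This is $O(T^{-2+\epsilon})$ when $\eta$ is small, which gives the second formula.

\subsection{Optimality}

\begin{lemma}\label{lem:kappa}
If $b\ge1$, there is a smooth function $\psi$ with $\kappa(\psi)\ne0$.
\end{lemma}

\begin{proof}
For $v$ in a small ball about $0\in\mathbb C^b$, put $f_v=\sum v_if_i$. Let $\nu_v$ be the Gibbs state of $\hat\varphi+\hat f_v-p(f_v)r$, continued analytically in $v$ as a functional on H\"older functions. Put $m_v(\psi)=Dp(f_v)\psi=\nu_v(\hat\psi)/\nu_v(r)$. By \eqref{eq:kappa}, there are constants $a_i$ such that
\begin{equation}\label{eq:lap}
\kappa(\psi)=\sum_i\big(-\tfrac12\partial_{v_i}^2+a_i\partial_{v_i}\big)m_v(\psi)\big|_{v=0}.
\end{equation}

Let $\ba=x_0\dots x_n$. After passing to one-sided potentials, $\nu_v[\ba]$ is the value of the leading eigenfunctional of the transfer operator $\mathcal L_v$ on $\mathcal L_v^n(\mathbf 1_{[\ba]}\phi_v)$, where $\phi_v$ is the leading eigenfunction. Bounded distortion therefore gives, uniformly in $v$ and $\ba$,
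\begin{equation}\label{eq:cyl}
|\nu_v[\ba]|\le C\nu[\ba]\,\big|\exp S_n(\hat f_v-p(f_v)r)(x)\big|,\qquad x\in[\ba].
\end{equation}

By \eqref{eq:mass}, there is a periodic orbit $\gamma_0\notin\cP(0)$ which avoids the boundaries of the rectangles. Let $x$ code it, and put $h=(\int_{\gamma_0}f_i)_i\ne0$. Let $\ba=x_0\dots x_n$ run $k$ times round $\gamma_0$. Let $e\ge0$ be a smooth function supported in the interior of $R_{x_0}$ and equal to $1$ near $\pi x$. There is a smooth function $\psi_k$, supported in a thin flow box over $\pi[\ba]$, with
\[
\hat\psi_k=\mathbf 1_{[\ba]}\cdot(e\circ\pi)\cdot(e\circ\pi\circ\sigma^n).
\]

Write $e\circ\pi=\sum_je_j$, where $e_j$ depends on the coordinates in $[-j,j]$ and $|e_j|\le C\vartheta^j$. Apply \eqref{eq:cyl} to the extensions of $\ba$. Extending by $j$ symbols on each side costs a total factor at most $Ce^{C|v|j}$, which is summable against $\vartheta^j$ for small $v$. Hence
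\[
m_v(\psi_k)=\nu[\ba]\,e^{k(v\cdot h-p(f_v)\ell(\gamma_0))}B_k(v),
\]
where the $B_k$ are analytic and uniformly bounded on a fixed ball. The Gibbs property gives $B_k(0)\ge c$. Since $p(f_v)=O(|v|^2)$, formula \eqref{eq:lap} yields
\[
\kappa(\psi_k)=\nu[\ba]\big(-\tfrac12k^2|h|^2B_k(0)+O(k)\big),
\]
which is non-zero for large $k$.
\end{proof}

Now let $X$ be contact with $b\ge1$. Take $\psi$ from Lemma \ref{lem:kappa}, and subtract a constant so that $m(\psi)=0$. Put $\rho_\epsilon=1+\epsilon\psi$. The Anosov field $X/\rho_\epsilon$ preserves $\rho_\epsilon\Omega$, and $i_{X/\rho_\epsilon}(\rho_\epsilon\Omega)=d(\cH\Theta)$. So its constant in Theorem \ref{thm:mean} is $\kappa_\epsilon(\cH/\rho_\epsilon)$, where $\kappa_\epsilon(\cdot)$ denotes the functional \eqref{eq:kappa} for this flow.

The pressure $p_\epsilon(\phi)$ of the new flow solves $P_\sigma(\hat\varphi+\widehat{\rho_\epsilon\phi}-p_\epsilon(\phi)\hat\rho_\epsilon)=0$, so it is jointly analytic in $(\epsilon,\phi)$. Hence $\kappa_\epsilon(\cdot)$ depends continuously on $\epsilon$. It also annihilates constants, and so
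\[
\kappa_\epsilon(\cH/\rho_\epsilon)=-\epsilon\cH\kappa(\psi)+o(\epsilon).
\]
This is non-zero for small $\epsilon\ne0$, which completes the proof of Theorem \ref{thm:mean}.

\section{Proof of Theorem \ref{thm:law}}\label{sec:law}

We allow the periods to lie in $T+I$ and $T+I'$, for any fixed bounded intervals $I,I'$ of positive length, discarding the negligible event $\gamma=\gamma'$. By Lemma \ref{lem:close}, with probability tending to one we have $\lk(\gamma,\gamma')=\int_\gamma\int_{\gamma'}\Lambda^T$. Expanding this bilinear expression gives
\begin{equation}\label{eq:hoeff}
\lk(\gamma,\gamma')-\cH\ell\ell'=T^{1/2}\big(\ell'Y(F)+\ell Y'(F)\big)+T\sum_{k\le K}Y'(G_k)+o(1).
\end{equation}
By Lemma \ref{lem:dyadic}, the sum is bounded in $L^2$, and its part with $k>k_0$ has $L^2$ norm at most $C2^{-k_0/6}+o(1)$.

If $X$ is not contact, then $\fv:=\Var_0(F)>0$ by Lemma \ref{lem:contact}. Part (i) now follows from Proposition \ref{prop:mom}(iii).

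Suppose that $X$ is contact. Then $Y(F)=Y'(F)=0$ by Lemma \ref{lem:contact}, and it remains to find the limit of the sum. Let $\mathcal G$ be the Hilbert space obtained by completing $C^\infty(M)$ with respect to $\Var_0$. It is infinite-dimensional, because a null function satisfies $\mu_\gamma(\psi)=m(\psi)$ for each of the infinitely many $\gamma\in\cP(0)$.

Take $a=1/8$. By \eqref{eq:var}, the natural map $\iota:H^a\to\mathcal G$ is bounded. The operator with kernel $\Lambda_k$ has Hilbert--Schmidt norm $O(2^{(2a-1/2)k})$ from $H^{-a}$ to $H^a$, and this is summable in $k$. So $\mathcal B=\iota\cA\iota^*$ is a self-adjoint Hilbert--Schmidt operator on $\mathcal G$. Let $\lambda_j$ be its non-zero eigenvalues.

Fix $k_0$, and expand $\sum_{k\le k_0}\Lambda_k=\sum c_{ij}\,e_i\otimes e_j$ in eigenfunctions of the Laplacian. The coefficients decay rapidly. So Proposition \ref{prop:mom}(i) and (iii) give, in distribution,
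\[
\sum_{k\le k_0}Y'(G_k)=\sum c_{ij}Y(e_i)Y'(e_j)\longrightarrow\sum c_{ij}Z(\iota e_i)Z'(\iota e_j),
\]
where $Z,Z'$ are independent isonormal Gaussian processes on $\mathcal G$. The $L^2$ norm of such a bilinear expression is the Hilbert--Schmidt norm of the operator $\sum c_{ij}\,\iota e_i\otimes\iota e_j$. These operators converge to $\mathcal B$ as $k_0\to\infty$. Together with the tail bound, this shows that the sum in \eqref{eq:hoeff} converges in distribution to $W=\sum\lambda_jZ_jZ_j'$.

It remains to show that $\mathcal B$ has infinite rank. It suffices to show that, for smooth $\psi$, the equation $\mathcal B\iota\psi=0$ implies $\iota\psi=0$.

The distribution $\xi=\iota^*\iota\psi\in H^{-1/8}$ is flow-invariant and annihilates both $V$ and the constants. The function $\cA\xi\in H^{15/8}$ is H\"older, and $\Var_0(\cA\xi)=0$ by assumption. So $\cA\xi=c_1+\omega(X)+L_Xh$, where $c_1$ is a constant, $\omega$ is smooth and closed, and $h\in H^{15/8}$ by (e). The form
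\[
\beta=\beta_\xi-c_1\Theta-\omega-dh
\]
lies in $L^2$ and has $\beta(X)=0$. By \eqref{eq:dbeta} and Lemma \ref{lem:contact}, $d\beta=(\xi-c_1/\cH)\,i_X\Omega$. Hence $\beta$ is flow-invariant.

Invariance gives $\|\beta|_{E^s}\|_2\le Ce^{-ct}\|\beta\|_2$ for all $t>0$, and similarly for $E^u$. So $\beta=0$, and $\xi$ is constant. As $\xi$ annihilates the constants, $\xi=0$, and hence $\iota\psi=0$. This completes the proof.

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

We need to bound the characteristic function of $\lk(\gamma,\gamma')$ on all of $[-\pi,\pi]$. We do so by fixing a typical $\gamma$ and summing over $\gamma'$.

\subsection{Typical orbits}
Put $\rho=T^{-3/2}$. Call $\gamma\in\cZ_T$ \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] $\|F_\gamma-\ell F\|_\eta\le T^{2/3}$.
\item[(G2)] At least $c_0T$ points of $\gamma\cap R_1$ have $1/3<s<2/3$.
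\item[(G3)] When any subset of $\gamma\cap R_1$ is listed in order of increasing $u$, at most $2T^{19/20}$ of the gaps between consecutive values of $u$ have length at most $\rho$.
\end{enumerate}

\begin{lemma}\label{lem:good}
If $c_0$ is small, then $\gamma$ is good with probability $1-O(T^{-\infty})$.
\end{lemma}

\begin{proof}
For (G1) use Lemma \ref{lem:dyadic}. For (G2) apply Proposition \ref{prop:mom}(i) to a bump function supported in a thin flow box over the relevant part of $R_1$.

For (G3), let $x=\sigma^nx$ code $\gamma$, so that $n\asymp T$, and write $u_j=u(\pi\sigma^jx)$. Call $j\in[0,n)$ \emph{crowded} if there is $0\le i<j$ with $x_i=x_j=1$ and $|u_i-u_j|\le\rho$. Each short gap has a crowded endpoint, and each point bounds at most two gaps. So it suffices to bound the weight of those $x$ with more than $T^{19/20}$ crowded indices.

Given $x_0\dots x_j$, we have $u_i=\phi(u_j)$, where the inverse branch $\phi:[0,1]\to[0,1]$ is determined by $x_i\dots x_j$. These maps are uniformly Lipschitz, and a fixed iterate of each has Lipschitz constant at most $1/2$. So the set $\{u:|\phi(u)-u|\le\rho\}$ has diameter $O(\rho)$.

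Choose $L=O(\log T)$ such that cylinders of length $L$ have $u$-width at most $\rho$. If $j$ is crowded, then $x_j\dots x_{j+L}$ belongs to a set of words which is determined by $x_0\dots x_j$ and has total measure at most $Cn\rho$.

If more than $T^{19/20}$ indices are crowded, we can select $k=\lfloor T^{9/10}\rfloor$ of them which are more than $L$ apart and less than $n-L$. By the Gibbs property, the total weight of such $x$ is at most
\[
C\binom nk(Cn\rho)^k\le(CT^{1/10}\,T^{-1/2})^k=O(T^{-\infty}).
\]
Sum over $n$ and use \eqref{eq:mass}.
\end{proof}

\begin{lemma}\label{lem:key}
Given $\tau_0$, there are $A,c>0$ such that
\[
\fd(\theta\hat F_\gamma+\tau r)\ge cT^{-1/2}
\]
for all large $T$, all good $\gamma$, and all $\theta,\tau$ with $A/T\le|\theta|\le\pi$ and $|\tau|\le\tau_0$.
\end{lemma}

\begin{proof}
Let $J$ be a large multiple of $\log T$. The H\"older norm of $F_\gamma$ is bounded by a power of $T$, so the terms of $D_{\hat F_\gamma}$ with $|j|\ge J$ contribute $O(1/T)$.

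Discard the null set of pairs $(x,y)$ for which a corner of $R(x,y)$ lies on a weak leaf of $\gamma$. Discard also the pairs for which one of the four orbit segments in \eqref{eq:stokes} comes within $2\varepsilon$ of $\gamma$. These have measure $O(JT\varepsilon^2)=o(T^{-1/2})$.

For the remaining pairs, the strips miss $\gamma$, the short arcs stay at distance at least $\varepsilon$ from $\gamma$, and $F_\gamma=\beta_\gamma(X)$ on the orbit segments. So \eqref{eq:stokes} gives
\begin{equation}\label{eq:rect}
D_{\hat F_\gamma}(x,y)=R(x,y)\cdot\gamma+O(1/T).
\end{equation}

Fix $s<1/3$, $s'>2/3$ and $u'$. Let $u_1\le\dots\le u_n$ be the $u$-coordinates of the points of $\gamma\cap R_1$ whose $s$-coordinate lies between $s$ and $s'$. By (G2), $n\ge c_0T$. All intersections of $\gamma$ with $R_1$ have the same sign. So, as a function of $u$, the quantity $\theta R(x,y)\cdot\gamma+\tau\Delta$ is
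\[
\phi(u)=\pm\theta\,\#\{j:u_j<u\}+\tau\Delta(s,s',u,u')+\text{constant}.
\]

Put $k=\lceil1/|\theta|\rceil$, so that $1\le k|\theta|\le\pi$ and $k\le1+T/A$. Choose $\delta_0$ such that $\tau_0\Delta$ changes by at most $1/2$ when $u$ changes by at most $\delta_0$. Call $j<n-k$ \emph{useful} if
\[
u_{j+1}-u_j>\rho,\qquad u_{j+k+1}-u_{j+k}>\rho,\qquad u_{j+k}-u_j\le\delta_0 .
\]
Since $\sum_j(u_{j+k}-u_j)\le k$, the last condition fails at most $k/\delta_0$ times. By (G3), if $A$ is large then at least $c_0T/2$ indices are useful.

Let $j$ be useful and $0<h<\rho$. Then
\[
\tfrac12\le|\phi(u_{j+k}+h)-\phi(u_j+h)|\le\pi+\tfrac12,
\]
so $|e^{i\phi}-1|\ge1/5$ at one of these two points. The intervals $(u_j,u_j+\rho)$ which occur are disjoint, and each is used at most twice. Hence $\int_0^1|e^{i\phi}-1|^2\,du\ge cT\rho=cT^{-1/2}$.

Finally, integrate over $s,s',u'$. The discarded pairs and the error in \eqref{eq:rect} cost only $o(T^{-1/2})$.
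\end{proof}

\subsection{Fourier inversion}
Put $s_T=T$ if $X$ is contact and $s_T=T^{3/2}$ otherwise. Let $w_T\asymp T^{-1-b/2}$ be the total weight of $\cZ_{T+1}$.

For a real function $g$, define a signed measure $\mathbb P_g$ on pairs as follows. The orbit $\gamma$ has its usual distribution, restricted to good orbits. The orbit $\gamma'\ne\gamma$ runs over the orbits in $\cZ$ with period in $[T/2,2T]$, and has mass $g(\ell'-T)w(\gamma')/w_T$. By Lemma \ref{lem:good}, the choice $g=\mathbf 1_{(0,1]}$ gives $\mathbb P$, up to $O(T^{-\infty})$.

First let $g$ be a Schwartz function whose Fourier transform is supported in $[-\tau_0,\tau_0]$, and put
\[
\Phi(\theta)=\int e^{i\theta(\lk(\gamma,\gamma')-\cH T^2)}\,d\mathbb P_g .
\]
By Lemma \ref{lem:close} and the decay of $g$,
\[
|\Phi(\theta)|\le\frac1{w_T}\max_{\gamma\text{ good}}|\mathscr S_\gamma(\theta)|+O(T^{-2}),
\quad\text{where}\quad
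\mathscr S_\gamma(\theta)=\sum_{\gamma'\in\cZ}g(\ell'-T)w(\gamma')e^{i\theta\int_{\gamma'}F_\gamma}.
\]
We estimate $\mathscr S_\gamma$ in three ranges, with $A$ as in Lemma \ref{lem:key} and $\delta_1$ a small constant.

\emph{Range 1: $A/T\le|\theta|\le\pi$.} Pass to the shift as in the proof of Proposition \ref{prop:count}. Detect $\cZ$ by characters and apply Fourier inversion to $g$. Up to $O(T^{-\infty})$, this bounds $\mathscr S_\gamma(\theta)$ by a constant times the supremum of the sums in Lemma \ref{lem:box} with
\[
q=\theta\hat F_\gamma+\tau r+q_\chi,\qquad|\tau|\le\tau_0,\qquad n\asymp T.
\]
Lemmas \ref{lem:box} and \ref{lem:key} give $\mathscr S_\gamma(\theta)=O(T^{-\infty})$.

\emph{Range 2: $\delta_1/T\le|\theta|\le A/T$, with $X$ not contact.} By (G1), $\theta F_\gamma$ is within $O(T^{-1/3})$ in $C^\eta$ of $tF$, where $t=\theta\ell$ lies in a compact set not containing $0$. By \eqref{eq:res} and Lemma \ref{lem:contact}, no triple $(\tau,tF,\chi)$ is resonant. By Lemma \ref{lem:zeta} and compactness, $\mathscr Z(i\tau,\theta F_\gamma,\chi)$ is then smooth in $\tau\in[-\tau_0,\tau_0]$, with uniform bounds on all derivatives. Fourier inversion and integration by parts give $\mathscr S_\gamma(\theta)=O(T^{-\infty})$.

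\emph{Range 3: $|\theta|\le\delta_1/T$, with $X$ not contact.} Apply Proposition \ref{prop:count} with $\psi=\theta F_\gamma$. Since $\Var_0(F)>0$, condition (G1) and \eqref{eq:taylor} give
\[
\operatorname{Re}p(i\psi+if)\le-c(\theta^2T^2+|f|^2),
\]
provided that $\delta'$ and $\delta_1$ are small. Hence $|\mathscr S_\gamma(\theta)|\le Cw_Te^{-c\theta^2T^3}+O(T^{-\infty})$.

In the contact case, the values of $\theta$ outside Range 1 satisfy $|\theta|s_T\le A$, and there we use $|\Phi|\le C$. In both cases we conclude that
\begin{equation}\label{eq:dom}
|\Phi(y/s_T)|\le Ce^{-cy^2}+O(T^{-2})\qquad\text{for }|y|\le\pi s_T .
\end{equation}

Next we identify the pointwise limit of $\Phi(y/s_T)$. We have
\[
\ell\ell'=T^2+T(\ell-T)+T(\ell'-T)+O(1)
\]
when $\ell-T$ and $\ell'-T$ are bounded. Section \ref{sec:law} applies to all intervals $I,I'$, with a limit which does not depend on them. By \eqref{eq:mass}, the periods are asymptotically uniformly distributed, and each unit interval of periods in $[T/2,2T]$ has weight $O(w_T)$.

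It follows that the distribution of $(\lk-\cH T^2)/s_T$ under $\mathbb P_g$ converges weakly to a measure with a density $\varrho_g$. If $X$ is not contact, $\varrho_g$ is $\int g$ times the density of $\mathcal N(0,2\fv)$. If $X$ is contact, then
\[
\varrho_g(y)=\int g(t)\varrho_0(y-\cH t)\,dt,
\]
where $\varrho_0$ is the density of $W+\cH U$, which is bounded by $1/|\cH|$. In both cases $\varrho_g$ is continuous, and $\|\varrho_g\|_\infty\le C\|g\|_{L^1}$ for every integrable $g$.

Since $\lk$ takes integer values,
\[
s_T\,\mathbb P_g(\lk=k)=\frac1{2\pi}\int_{|y|\le\pi s_T}\Phi(y/s_T)\,e^{-iy(k-\cH T^2)/s_T}\,dy .
\]
By \eqref{eq:dom} and dominated convergence, this is $\varrho_g((k-\cH T^2)/s_T)+o(1)$, uniformly in $k$.

To finish, choose Schwartz functions $g_-\le\mathbf 1_{(0,1]}\le g_+$ with compactly supported Fourier transforms and with $\int(g_+-g_-)$ arbitrarily small. The quantity $\mathbb P_g(\lk=k)$ is monotone in $g$, and $\|\varrho_{g_+}-\varrho_{g_-}\|_\infty\le C\int(g_+-g_-)$. So the formula also holds for $g=\mathbf 1_{(0,1]}$. This proves Theorem \ref{thm:local}.

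\begin{remark}
The proof is unchanged if the two intervals of periods are replaced by subintervals. For the geodesic flow of a closed orientable hyperbolic surface or orbifold, we have $w(\gamma)=e^{-\ell(\gamma)}$, and approximating $e^{\ell-T}$ by step functions removes the weights. Thus there is a continuous positive function $\tilde\varrho$ such that, uniformly in $k$,
\[
\#\{(\gamma,\gamma')\in\cZ_T\times\cZ_{T+1}:\lk(\gamma,\gamma')=k\}
=\frac{e^{2T}}{T^{3+b}}\left(\tilde\varrho\Big(\frac{k-\cH T^2}T\Big)+o(1)\right).
\]
\end{remark}

\end{document}
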